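\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Temperature Coefficient of Resistivity in Amorphous Semiconductors beyond the Pair Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the transitions among the localized and extended states of an amorphous semiconductor as one connected network, for an exponential tail of overlapping states. We prove that the dc conductivity is the sum over single transitions cut off at an explicit depth in the tail, up to a factor bounded uniformly in the doping and in the density of states. For strong overlap the Arrhenius plot has a kink, whose temperature and size we obtain in closed form. When the conduction channels are comparable, the kink lies at half the Urbach temperature for all weak doping. For a constant localization length, the temperature coefficient of resistivity (TCR) crosses this kink along a Langevin function. Below the kink the uncut sum can be too large by an unbounded factor.
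\end{abstract}

\maketitle

The temperature coefficient of resistivity (TCR), $\varkappa=-d\ln\sigma/dT$, sets the sensitivity of a microbolometer. In an amorphous semiconductor it is hard to predict, because several processes carry current at once. These are transitions between localized states (LL), from localized to extended states and back (LE, EL), and between extended states (EE). Zhang and Drabold \cite{zd,zdb} derived explicit LL, LE and EL conductivities, each a sum over pairs of states, and added them. They found numerically that the LL and LE terms cross at a temperature that hardly depends on doping. They identified this crossing with the kink in $\log\sigma$ vs. $1/T$ seen in a-Si:H \cite{over}. A change from band conduction to tail hopping had been inferred earlier from drift mobilities \cite{ls}.

A dc current, however, must pass through many transitions in succession. Two deep states can exchange a carrier rapidly and still contribute almost nothing to it. The resistor network \cite{ma,ahl} takes this into account. For an exponential tail it leads to the transport energy and to percolation estimates of $\sigma$ \cite{gt,mon,vm,nen}. These estimates are not proved, and they assume that the states which carry the current are sparse. Rigorous work \cite{fss,fm,fmott,fh} has established Mott's law, that is, the leading term of $\ln\sigma$ for LL hopping near the Fermi level as $T\to0$. \textit{Ab initio} calculations \cite{abt,hus} give $\sigma(T)$ numerically for finite cells. We know of no controlled expression for a band tail coupled to a band at $k_BT$ comparable to the tail width.

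In this Letter we derive one. We (i) determine the conductivity of the full LL, LE, EL and EE network up to a bounded factor; (ii) show when the expression becomes exact; and (iii) obtain the position, size and shape of the kink. The results are proved within the network model, which treats successive transitions as incoherent. We do not derive that model from a Hamiltonian.

Let $E_c$ be the mobility edge and $U$ the Urbach energy. We write $x=(E_c-E)/U$ for the depth of a state and $b=U/k_BT$. As in Ref.~\cite{zd}, the tail is exponential. The localized states $A$ form a Poisson process in position $\mathbf R_A$ and depth $0<x<x_g$, with density $n_{loc}e^{-x}$ and with $x_g$ finite. Their occupation is $f(x)=[1+e^{b(x_F-x)}]^{-1}$, where $x_F$ is the depth of the Fermi level.

The conductance of a bond is $q^2/k_BT$ times its equilibrium flux of carriers of charge $q$. For two states at distance $R$, with depths $x<x'$, it is
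\begin{equation}
G=\frac{q^2}{k_BT}f(x)[1-f(x')]\,\nu(x)h(x,x')\,e^{-2R/\xi(x)} .
\label{G}
\end{equation}
Here $\xi$ is the localization length and $\nu h$ is the downward rate at contact. The extended states form a continuum with carrier density $n_c$ and conductivity $\sigma_{EE}$. Both depend on doping only through a factor $e^{-bx_F}$. LE and EL transitions join a state $A$ of depth $x$ to the point $\mathbf r$ of this continuum, with conductance per volume
\begin{equation}
\Gamma_A(\mathbf r)=\frac{q^2}{k_BT}n_c[1-f(x)]\,\nu_c(x)\,e^{-2|\mathbf r-\mathbf R_A|/\xi(x)} .
\label{Gam}
\end{equation}

We need only qualitative properties of the rates. For fixed $p,h_0>0$ we assume:
(a) $\xi$ is nonincreasing, and $|d\ln\xi/dx|$ and $|d\ln\nu/dx|$ are at most $p/(1+x)$;
(b) $0\le h\le1$, $h$ has Lipschitz constant $p$, and $h\ge h_0$ for $x'-x\le1$;
(c) $\nu_c/\max\nu_c$ has Lipschitz constant $p$ and is at least $h_0$ for $x\le1$.
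Condition (a) admits a constant $\xi$. It also admits the law of Ref.~\cite{zd} capped at the edge, $\xi=\bar\xi/\max(x,1)$, with any power of $\xi$ in $\nu$. Condition (b) admits the Miller--Abrahams choice $h=1$. It also admits the multi-phonon factor $h=\exp\{-[\lambda-U(x'-x)]^2/4\lambda k_BT\}$ used in Ref.~\cite{zd}, if the reorganization energy $\lambda(x,x')$ is Lipschitz and lies between two positive constants.

Define $X$ as the depth at which states cease to overlap:
\begin{equation}
n_{loc}e^{-X}\xi(X)^3=1 .
\label{X}
\end{equation}
We take $X\ge1$, $x_F\ge1$ and $x_g\ge\max(X,x_F)+1$, and keep $b$ in a fixed interval $[b_1,b_2]$ with $1<b_1<2<b_2$. The letters $c,C$ denote positive constants that depend only on $p,h_0,b_1,b_2$. We write $F\asymp F'$ when $c\le F/F'\le C$.

Apply a unit mean field along $z$. The electrochemical potential is $V=z+u$, both on the localized states and in the band, where $u$ is a bounded, translation-covariant function of the sample. The dc conductivity is the least dissipation, $\sigma=\inf_uQ[V]$, with
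\begin{multline}
Q[V]=\Big\langle\sigma_{EE}\!\int\! d^3r\,|\nabla V|^2+\sum_{\{A,A'\}}G\,(V_A-V_{A'})^2\\
+\sum_A\int d^3r\,\Gamma_A(\mathbf r)[V_A-V(\mathbf r)]^2\Big\rangle .
\label{Q}
\end{multline}
The brackets denote the disorder average per unit volume. We take this as the definition of $\sigma$. For a connected LL network it is known to be the large-sample limit of the conductivity between electrodes \cite{fhom}.

The choice $u=0$ adds the transitions independently, and is the counterpart in this model of the sums in Ref.~\cite{zd}. Since $\int d^3R\,R_z^2e^{-2R/\xi}=\pi\xi^5$, it gives the pair sum $\sigma_{\rm pair}=\sigma_{EE}+\sigma_{LE}+\int_0^{x_g}s\,dx$, where
\begin{align}
\sigma_{LE}&=\frac{\pi q^2}{k_BT}n_{loc}n_c\int_0^{x_g}dx\,e^{-x}(1-f)\nu_c\xi^5,
\label{sLE}\\
s(x)&=\frac{\pi q^2}{k_BT}n_{loc}^2e^{-x}f(x)\nu(x)\xi(x)^5\nonumber\\
&\quad\times\int_x^{x_g}dx'\,e^{-x'}[1-f(x')]h(x,x').
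\label{s}
\end{align}
Here $\sigma_{LE}$ includes the EL transitions. Put
\begin{equation*}
s_0(x)=\frac{\pi q^2}{k_BT}n_{loc}^2e^{-2x}f(1-f)\nu\xi^5 .
\end{equation*}
By (a), $\ln s_0$ has bounded slope. Since $f$ increases with depth, (b) gives $s\le s_0$ everywhere and $s\asymp s_0$ for $x\le x_g-1$. We shall compare $\sigma$ with the cut sum
\begin{equation}
\sigma_*=\sigma_{EE}+\sigma_{LE}+\int_0^Xs(x)\,dx .
\label{star}
\end{equation}

We first bound the dissipation from below. Consider two independent Poisson species of densities $n_1$ and $n_2$, with a conductance $ge^{-2R/\xi}$ between unlike points. We claim that for every admissible $V$ these bonds dissipate
\begin{equation}
Q_{12}\ge\theta(m)\,\pi gn_1n_2\xi^5,\qquad m=\xi^3\min(n_1,n_2),
\label{two}
\end{equation}
where $\theta$ is a universal, positive, nondecreasing function and $\theta(m)\to1$ as $m\to\infty$. Mean-field behavior of a dense network is expected, cf.\ Ref.~\cite{gs}. We need it in an infinite sample, which contains arbitrarily large holes.

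Hold $V$ fixed and keep the points of species $i$ independently with probability $p_i$. This multiplies both $Q_{12}$ and $n_1n_2$ by $p_1p_2$. It therefore suffices to treat $n_1=n_2=m/\xi^3$, and the best constant $\theta(m)$ is nondecreasing. Equation (\ref{two}) also covers LE bonds. To see this, sample the band at independent Poisson points of any density $n_2\ge n_1$ and give each bond the conductance $\Gamma_A/n_2$. The mean dissipation is unchanged.

Along a chain of resistances $r_i$ that advances by $L$ in $z$, the Cauchy--Schwarz inequality and the boundedness of $u$ give
\begin{equation}
\sum_i\frac{(\delta V_i)^2}{r_i}\ge\frac{[L-O(1)]^2}{\sum_ir_i}.
\label{chain}
\end{equation}
Let $L\to\infty$. By the law of large numbers and Fatou's lemma, the mean dissipation per length is at least the inverse of the mean resistance per length.

To show $\theta>0$, cut space into square columns of side $a=2\xi/\sqrt m$ along $z$. In each column, step from a point to the next point of the other species. The steps in $z$ are independent and exponential with mean $\xi/4$, so the mean of $e^{2\delta z/\xi}$ is 2. The mean resistance per length is thus at most $8e^{2\sqrt2a/\xi}/(g\xi)$. Dividing the dissipation by $a^2$, we find $\theta(m)\ge e^{-4\sqrt{2/m}}/(32\pi m)$.

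To show $\theta\to1$, set $\xi=g=1$ and fix small $\epsilon,a$ and a large $D$. Cut space into cubes of side $a$. A \textit{node} is the set of points of one species in one cube. It is \textit{good} if it has at least $M=(1-\epsilon)ma^3$ points. Let $v$ be the average of $V$ over a node. By convexity, the bonds between two unlike good nodes displaced by $\mathbf d$ dissipate at least $M^2e^{-2|\mathbf d|-2\sqrt3a}(v-v')^2$.

There are finitely many, say $N$, lattice vectors $\mathbf d$ with $d_z>0$ and $|\mathbf d|\le D$. For each $\mathbf d$, the nodes split into chains with step $\mathbf d$ and alternating species. Group each chain into consecutive couples, and discard a couple unless both its nodes are good. Along a chain this happens independently, with a probability $P$ that tends to zero as $m\to\infty$. Link each remaining node to the next one. A link is either regular, with displacement $\mathbf d$, or skips $k$ couples and has displacement $(2k+1)\mathbf d$.

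A bond lies in at most one regular link, and in at most one skipping link for each $\mathbf d$. We may therefore assign the fraction $1-\epsilon$ of its conductance to the former and $\epsilon/N$ to each of the latter. With $r_{\mathbf d}=e^{2|\mathbf d|+2\sqrt3a}/[(1-\epsilon)M^2]$, the mean resistance per couple is at most
\begin{equation*}
r_{\mathbf d}\Big[2+\frac N\epsilon\sum_{k\ge1}(Pe^{4D})^k\Big]=[2+o(1)]\,r_{\mathbf d}.
\end{equation*}
Each couple advances by $2d_z$, and there are $a^{-3}$ couples per volume. Equation (\ref{chain}) gives
\begin{equation*}
\liminf_{m\to\infty}\pi\theta(m)\ge(1-\epsilon)^3e^{-2\sqrt3a}\sum_{\mathbf d}2a^3d_z^2e^{-2|\mathbf d|}.
\end{equation*}
The right side tends to $\pi$ as $\epsilon,a\to0$ and $D\to\infty$. This proves Eq.~(\ref{two}).

Now cut the tail into bins of width $\eta\le1/4$. The band, the LE bonds of each bin, and the LL bonds between each pair of distinct bins are disjoint parts of $Q$. The band contributes at least $\sigma_{EE}$, because the mean of $\partial_zV$ is 1. To every other part we apply Eq.~(\ref{two}), with the smallest prefactor $g$ and the smallest decay length that occur in that part. If its bins lie at depths at most $X-k$, with $k\ge0$, then Eq.~(\ref{X}) and (a) give $m\ge\eta e^k$.

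Take $\eta=1/4$, and keep only the adjacent bins inside $[0,X]$ and the LE bonds of the first bin. Then $m\ge1/4$, and (b) and (c) give $\sigma\ge c(\sigma_{EE}+\sigma_{LE}+\int_0^{X-1/2}s_0\,dx)$. Since $X\ge1$ and $\ln s_0$ has bounded slope,
\begin{equation}
\sigma\ge c\,\sigma_* .
\label{low1}
\end{equation}

For a sharper bound, keep the pairs of bins at most $B$ apart whose shallower bin meets $[0,X-K]$, and the LE bonds of the bins that meet $[0,B]$. By the Lipschitz conditions, using the smallest values and omitting pairs within one bin lowers the sum by at most $C\eta\sigma_*$. The cutoff $B$ lowers it by at most $Ce^{-B}\sigma_*$. If $X\ge K\ge B+2$, all parts kept have $m\ge\eta e^{K-B-2}$. Given $\epsilon>0$, we choose $\eta$ small, $B$ large, and then $K$ so large that $\theta$ is close to 1. For all $X\ge K$ this yields
\begin{equation}
\sigma\ge(1-\epsilon)\sigma_*-\int_{X-K}^Xs\,dx .
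\label{low2}
\end{equation}

Next we bound $\sigma$ from above. We use a trial potential that is constant on clusters of strong bonds, a device used for Mott's law in Refs.~\cite{fm,fmott}. Put $\alpha=b_2+p$, $X_1=X+\ln(16\pi\alpha^3)$ and $\ell=\xi(X_1)$. Call a state \textit{deep} if $y=x-X_1>0$. Join two deep states if $R\le\alpha\ell\min(y,y')$. Let $G_1$ be the value of $q^2\nu f(1-f)/k_BT$ at $X_1$. A deep pair has $G\le G_1e^{\alpha\min(y,y')-2R/\ell}$, so a deep pair that is not joined has
\begin{equation}
G\le G_1e^{-R/\ell}.
\label{weak}
\end{equation}

A step onto a state with excess depth $y$ has length at most $\alpha\ell y$. The mean number of possible steps from any state is therefore at most
\begin{equation*}
n_{loc}e^{-X_1}\!\int_0^\infty\!dy\,e^{-y}\tfrac{4\pi}{3}(\alpha\ell y)^3=8\pi\alpha^3n_{loc}e^{-X_1}\ell^3\le\tfrac12 .
\end{equation*}
With the weight $y^3e^{-y}$, the mean of $(\alpha\ell y)^2$ is $20\alpha^2\ell^2$. We use the Mecke formula \cite{lp}: the mean of a sum over distinct Poisson points is an integral over their densities, with those points added to an independent sample. Let $D_A$ be the greatest distance from $A$ to a member of its cluster. Bound $D_A^2$ by the sum of the squared lengths of all self-avoiding paths from $A$, and apply the Cauchy--Schwarz inequality to each path of $k$ steps. Whatever the depth of $A$, its mean obeys
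\begin{equation}
\overline{D_A^2}\le20\alpha^2\ell^2\sum_{k\ge1}k^22^{-k}=120\alpha^2\ell^2 .
\label{diam}
\end{equation}
The same count shows that all clusters are finite.

For a deep state, let $V_A$ be the smallest $z$ coordinate in its cluster. Set $V=z$ on all other states and in the band. Bonds inside a cluster dissipate nothing. If $A'$ is outside the cluster of $A$, deleting $A'$ does not change $D_A$, so Eq.~(\ref{diam}) can be used inside the sum over pairs. Each remaining bond with a deep end thus has a mean square drop of at most $3R^2+C\ell^2$.

We now collect the terms of $Q$. The band and the bonds with no deep end give at most $\sigma_{EE}+\sigma_{LE}+\int_0^{X_1}s\,dx$. The deep states have density at most $n_{loc}e^{-X_1}$, and $\ell\le\xi(x)$ for $x\le X_1$. Hence LL bonds with one deep end give at most $C\int_0^{X_1}e^{x-X_1}s_0\,dx$. By Eq.~(\ref{weak}), those with two deep ends give at most $Cs_0(X_1)$. By (c), the LE bonds of deep states give at most $Ce^{-X}\sigma_{LE}$. (If $x_g\le X_1$ there are no deep states, and we set $s=0$ beyond $x_g$.) Since $X_1-X$ is a constant and $\ln s_0$ has bounded slope,
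\begin{equation}
\sigma\le\sigma_*+C\int_0^Xe^{x-X}s\,dx+Ce^{-X}\sigma_{LE}.
\label{up}
\end{equation}
If this trial $u$ is unbounded, clip it at $\pm u_0$ and let $u_0\to\infty$. The clipped squared drops are at most $6(\delta z)^2+4(\delta V)^2$ and $\sigma_{\rm pair}$ is finite, so dominated convergence applies.

Equations (\ref{low1}), (\ref{low2}) and (\ref{up}) give our main result. For all allowed dopings, densities of states and relative strengths of the channels,
\begin{equation}
c\,\sigma_*\le\sigma\le C\sigma_* .
\label{main}
\end{equation}
Moreover, for each $\epsilon>0$ there is a $K$ such that, for $X\ge K$,
\begin{equation}
|\sigma-\sigma_*|\le\epsilon\sigma_*+C\int_{X-K}^Xs\,dx .
\label{sharp}
\end{equation}
Thus $\sigma/\sigma_*\to1$ as $X\to\infty$ whenever the depths near $X$ hold a vanishing share of $\sigma_*$. The bound $\sigma\ge c\sigma_{LE}$ survives when $\sigma_{EE}$ and $\nu$ tend to zero. In this model, therefore, LE and EL transitions do carry a dc current by themselves, as Ref.~\cite{zd} argued.

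To put the result in closed form, define
\begin{gather*}
Y=\min(X,x_F),\qquad w(x)=\frac{\nu(x)\xi(x)^5}{\nu(0)\xi(0)^5},\\
\sigma_0=\frac{\pi q^2}{k_BT}n_{loc}^2\nu(0)\xi(0)^5e^{-bx_F},\qquad\Lambda=\frac{\sigma_{EE}+\sigma_{LE}}{\sigma_0}.
\end{gather*}
The factor $e^{-bx_F}$ cancels in $\Lambda$, so doping changes $\Lambda$ by at most a bounded factor. Since $f(1-f)\asymp e^{-b|x-x_F|}$, we have $s\asymp\sigma_0we^{(b-2)x}$ for $x\le x_F$. The integral of $s$ beyond $x_F$ is at most $Cs(x_F)$. Equation (\ref{main}) becomes
\begin{equation}
\sigma\asymp\sigma_0(\Lambda+J),\qquad J=\int_0^Yw(x)\,e^{(b-2)x}dx .
\label{closed}
\end{equation}
The exponent has a simple origin: with depth, the occupation grows as $e^{bx}$ while the number of pairs falls as $e^{-2x}$. The pair sum has the same form, with $x_F$ in place of $Y$.

We turn to the kink. Suppose that $\xi$ does not depend on $T$, and that $\nu$, $\max\nu_c$, $n_ce^{bx_F}$ and $\sigma_{EE}e^{bx_F}$ change by bounded factors over $[b_1,b_2]$. At a fixed concentration $n=2n_{loc}\int e^{-x}f\,dx$ of tail carriers, $b_1>1$ gives $x_F=\ln(2n_{loc}/n)+O(1)$. The statistical shift then costs only a bounded factor in Eq.~(\ref{closed}), and we may evaluate $x_F$, $Y$ and $\Lambda$ at $b=2$. Define
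\begin{equation}
k_BT^*=\frac U{b^*},\qquad b^*=2+\frac{\ln(1+\Lambda)}{Y}.
\label{Tstar}
\end{equation}
Fix $\delta>0$. From here on, constants may also depend on $\delta$ and on the bounded factors just assumed. By (a), $w(x)/w(x')\le(1+|x-x'|)^{6p}$.

Let $b\le b^*-\delta$. If $b\le2-\delta/2$, then $J\asymp1$. Otherwise $\max(b-2,0)\le b^*-2-\delta/2$, and
$c\le J\le(1+Y)^{6p+1}e^{-\delta Y/2}(1+\Lambda)\le C(1+\Lambda)$.
Now let $b\ge b^*+\delta$. The upper end dominates the integral, and
$J\asymp w(Y)e^{(b-2)Y}\ge(1+Y)^{-6p}e^{\delta Y}\Lambda\ge c\Lambda$.
Therefore
\begin{equation}
\sigma\asymp\sigma_0\times
\begin{cases}
1+\Lambda,&b\le b^*-\delta,\\
w(Y)e^{(b-2)Y},&b\ge b^*+\delta .
\end{cases}
\label{lines}
\end{equation}
On each side, $\ln\sigma$ vs. $1/T$ stays within a bounded distance of a straight line. The TCR measured between two fixed temperatures $T,T'$ on the same side is
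\begin{equation}
\bar\varkappa=-\frac{U}{k_BTT'}\times
\begin{cases}
x_F+O(1),&\text{above }T^*,\\
x_F-Y+O(1),&\text{below }T^* .
\end{cases}
\label{tcr}
\end{equation}

The activation energy thus jumps by $UY$, with an error that stays bounded as $Y\to\infty$. In that limit the kink is sharp, and Eq.~(\ref{sharp}) gives $\sigma/\sigma_*\to1$ on its whole high-temperature side. For $x_F\ge X$, that is, for all $n\lesssim\xi(X)^{-3}$, we have $Y=X$. Doping then moves $b^*$ by only $O(1/Y)$. For heavier doping $Y=x_F$, and Eq.~(\ref{Tstar}) falls with $n$. If the channels are comparable, or more generally if $\ln(1+\Lambda)\ll Y$, then $T^*\to U/2k_B$. This kink is present even for $\Lambda=0$, so it does not require LE transitions.

For constant $\xi$ and $x_F\ge X$, the lower branch of Eq.~(\ref{lines}) is proportional to $(n_{loc}\xi^3)^be^{-bx_F}$. This is the dependence predicted by the transport-energy and percolation theories \cite{gt,mon,vm}. Equation (\ref{lines}) proves it and shows where it ends. On this branch the pair sum fails:
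\begin{equation}
\frac{\sigma_{\rm pair}}{\sigma}\asymp\frac{w(x_F)}{w(X)}\,e^{(b-2)(x_F-X)},
\label{fail}
\end{equation}
which grows without bound as $x_F$ increases. The pair sum also gives an activation energy $O(U)$, in place of $U(x_F-X)$. A small LL value of $|\varkappa|$ obtained from a pair sum is therefore not, by itself, evidence for LE conduction.

We can also find the shape of the kink. Let $\xi$ and $\nu$ be independent of depth, let $h=h(x'-x)$, and put $H=\int_0^\infty e^{-\Delta}h(\Delta)\,d\Delta$. Take $Y\to\infty$ with $t=(b-2)Y$ fixed. Equation (\ref{s}) gives $s/(\sigma_0He^{(b-2)x})\to1$ uniformly as $Y-x\to\infty$. For any fixed $K$, the depths beyond $Y-K$ hold a share $O(1/Y)$ of $\sigma_*$. Equation (\ref{sharp}) then yields the conductivity with its prefactor:
\begin{equation}
\sigma=[1+o(1)]\,\sigma_0[\Lambda+HY\phi(t)],\qquad\phi(t)=\frac{e^t-1}{t}.
\label{window}
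\end{equation}

Differentiating Eq.~(\ref{window}) requires one more assumption. Let $x_g=O(Y)$. Let $x_F$, and the logarithms of $\nu$, $h$, $\nu_c$, $n_ce^{bx_F}$ and $\sigma_{EE}e^{bx_F}$, have uniformly bounded first and second derivatives in $b$; rates that vanish identically are exempt. Miller--Abrahams rates satisfy this. So does the multi-phonon factor, if it is cut off smoothly at any fixed large energy transfer.

The logarithm of each conductance then has first derivative $O(Y)$ and second derivative $O(Y^2)$. For fixed $V$, $\partial_b^2\ln Q$ is the dissipation-weighted mean of the second derivatives plus the variance of the first. Hence $\partial_t^2\ln Q\le C$. An infimum of concave functions is concave, so $\ln(\sigma/\sigma_0)-Ct^2$ is concave in $t$ for a suitable $C$. When concave functions converge to a differentiable limit, their one-sided derivatives converge too. If $\Lambda/(HY)\to\rho<\infty$, we obtain the TCR at each temperature in the kink:
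\begin{equation}
\varkappa=-\frac{U}{k_BT^2}\Big[x_F-Y\frac{\phi'(t)}{\rho+\phi(t)}+o(Y)\Big].
\label{shape}
\end{equation}
For comparable channels $\rho=0$, and
\begin{equation}
\frac{\phi'(t)}{\phi(t)}=\frac12\Big[1+\coth\frac t2-\frac2t\Big].
\label{lang}
\end{equation}
This Langevin function contains no parameter of the electron-phonon coupling. It rises from 0 to 1 with largest slope $1/12$, so the kink has relative width $\Delta T/T^*\simeq6/Y$.

For a-Si:H, Ref.~\cite{zd} uses $U=50$~meV, $n_{loc}=5/(10.86\,\text{\AA})^3$ and $\bar\xi=11.75$~\AA. These values give $X\approx1.2$ and, at $n=10^{18}$~cm$^{-3}$, $x_F\approx9.0$. Thus $x_F$ is far larger than $X$, which is the regime where the cutoff in Eq.~(\ref{star}) matters. At 300~K the leading terms of Eq.~(\ref{tcr}) are $-0.058$ and $-0.050$~K$^{-1}$. Both lie in the measured range, $-0.02$ to $-0.08$~K$^{-1}$, quoted in Ref.~\cite{zd}. Also, $U/2k_B=290$~K is close to the crossing temperatures of 294 and 286~K computed there with different matrix elements.

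These numbers are only indicative. The constants in Eq.~(\ref{main}) are crude, and with $X\approx1.2$ the model gives a broad bend. We do not claim to explain the measured kinks at 333--400~K \cite{over}, for which the statistical shift and structural equilibration \cite{over,str} remain candidates. Coulomb interactions and correlations between levels are outside the model. Below $T^*$ we have determined $\sigma$ in general only up to a bounded factor, and the TCR only as an average over a temperature interval.

In conclusion, the dc conductivity of an overlapping exponential tail coupled to a band is given by the cut sum (\ref{star}), with the errors stated in Eqs.~(\ref{main}) and (\ref{sharp}). For strong overlap this yields a kink at the temperature (\ref{Tstar}), the TCR (\ref{tcr}) on both sides of it, and the crossover (\ref{shape}). A natural next step is to find the exact prefactor below $T^*$, where the current flows through states near the depth $X$ that barely overlap.

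\end{document}
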